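\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\sC}{\mathsf C}
\newcommand{\sL}{\mathsf L}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcm}{lcm}

\title[Junior ghosts and pluricanonical forms]{Junior ghosts and pluricanonical forms on moduli of curves with a universal root}
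\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Chiodo, Farkas and Galeotti, the non-canonical singularities of the moduli space of curves with an $\ell$th root of $\omega^{\otimes k}$ come from elliptic tails or from junior ghost automorphisms. They left open whether pluricanonical forms extend over those of the second kind. We answer this question for all $\ell$ and $k$ in every genus $g\geq86$. All forms extend if and only if there are no junior ghosts, and this happens for exactly seven pairs $(\ell,k)$. In particular extension fails for level $5$ curves and for $3$-spin curves. More generally, the general point of a boundary stratum with components of large genus is never a stable base point of the canonical class.
\end{abstract}

\maketitle

To compute the Kodaira dimension of a singular moduli space from its canonical class, one needs to know that pluricanonical forms on the smooth locus extend to a desingularization. Harris and Mumford \cite{HM} proved this for $\Mb_g$, although $\Mb_g$ has non-canonical singularities. We study the same question for the finite cover $\Rb^k_{g,\ell}$ of $\Mb_g$ which parametrizes twisted curves with an $\ell$th root of $\omega^{\otimes k}$. Throughout, $0\leq k<\ell$ and $\ell$ divides $k(2g-2)$.

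The singularities of this space were described by Chiodo and Farkas \cite{CF} for $k=0$, and by Galeotti \cite{Gal} for all $k$. For $g\geq4$ the non-canonical locus is a union $T^k_{g,\ell}\cup J^k_{g,\ell}$, see \cite[Theorem 5.8]{Gal}. The first piece is due to elliptic tails, as in $\Mb_g$. The second is due to junior ghosts, that is, automorphisms of age less than $1$ acting trivially on the coarse curve. Extension is known for $\ell=2$ by \cite{Lud,FL}, and for $k=0$ and $\ell=3,4,6$ by \cite{CF}. In all these cases the $J$-locus is empty. Both \cite{CF} and \cite{Gal} ask whether forms extend when it is not.

We show that in large genus they never all do, with a bound on the genus independent of $\ell$ and $k$. Call a root $L$ on a smooth curve \emph{primitive} if there is no common divisor $j>1$ of $\ell$ and $k$ with $L^{\otimes\ell/j}\cong\omega^{\otimes k/j}$. Every irreducible component of $\Rb^k_{g,\ell}$ is a component of primitive roots in some $\Rb^{k/j}_{g,\ell/j}$, so it is enough to treat primitive components.

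\begin{teoA}
Let $g\geq86$ and let $X$ be a primitive component of $\Rb^k_{g,\ell}$. The following are equivalent:
\begin{enumerate}[label=\roman*.]
\item every pluricanonical form on the smooth locus of $X$ extends to a desingularization;
\item $X$ does not meet $J^k_{g,\ell}$;
\item $(\ell,k)$ is one of $(1,0)$, $(2,0)$, $(2,1)$, $(3,0)$, $(4,0)$, $(4,2)$, $(6,0)$.
\end{enumerate}
It suffices to assume $g\geq69$ if $(\ell,k)\neq(12,0)$, and $g\geq52$ if $\ell\nmid2k$.
\end{teoA}

The pair $(4,2)$ is a new case of extension. It is the only exception to the assertion in \cite[\S6]{Gal} that the $J$-locus is non-empty for $\ell>2$ and $k\neq0$. Some bound on the genus is necessary (Remark \ref{small}). We do not claim that ours is optimal, and we do not settle all smaller genera.

The obstruction is not confined to a few special dual graphs.

\begin{teoB}
Let $V\subset\Mb_g$ be a boundary stratum of curves with $n$ nodes, all of whose components have geometric genus at least $17n+18$. Let $X\to\Mb_g$ be a finite cover with quotient singularities, and let $x\in X$ lie over a general point of $V$. Then $x$ is not in the stable base locus of $K_X$. In particular, if $x$ is a non-canonical singularity, some global pluricanonical form fails to extend over $x$.
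\end{teoB}

This applies to every decorated graph with a junior ghost, and also to the moduli of $G$-covers of \cite{Gal2}. The forms are not constructed explicitly. By results of Takayama \cite{Tak} and of Boucksom, Broustet and Pacienza \cite{BBP}, the stable base locus of $K_X$ has uniruled components. We prove that no uniruled subvariety of $\Mb_g$ contains $V$, using the following statement.

\begin{teoC}
If $g\geq17c+35$, every subvariety of codimension at most $c$ in $\M_g$, or in a symmetric power $\Sym^s\M_g$, is of general type.
\end{teoC}

Results of this kind for $\mathcal A_g$ are due to Freitag and Weissauer, see \cite{Wei}. For $\M_g$, uniruled subvarieties of codimension $c\geq1$ were recently excluded in the range $g\geq1250c+1$, see \cite[Theorem 1.3]{Cov}. Our proof does not use that result.

Sections 1 and 2 contain the local theory and the classification of the pairs $(\ell,k)$ with junior ghosts. There we also make a small correction to the smoothness criterion of \cite{Gal}. Section 3 refines the age estimates of \cite{HM}. We prove Theorem C in Section 4, and Theorems A and B in Section 5.

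\section{Preliminaries on rooted curves and their degenerations}

We work over $\mathbb C$ and write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. The \emph{age} of a linear map of finite order with eigenvalues $\ee(x_i)$, $0\leq x_i<1$, is $\sum x_i$.

For a vertex $v$ of the dual graph of a stable curve $C$, we denote by $C_v$ the normalized component, by $h_v$ its genus and by $P_v\subset C_v$ the set of branches of nodes. We put $n_v=\#P_v$ and $d_v=2h_v-2+n_v$, so that $\sum d_v=2g-2$. An \emph{$n$-vine} is a union of two smooth curves meeting at $n$ points. An \emph{elliptic tail} is a component of arithmetic genus $1$ meeting the rest of the curve at one point.

\subsection{Ghosts}
We recall the local structure of $\Rb^k_{g,\ell}$ from \cite[\S\S2--3]{Gal}; see also \cite{Chi,CF}. Let $(\sC,\sL,\phi)$ be a rooted curve with coarse space $C$. Each oriented edge $e$, with head $e_+$ and tail $e_-$, has a multiplicity $M(e)\in\Z/\ell$, which changes sign with the orientation. For every vertex $v$,
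\begin{equation}\label{degree}
\sum_{e_+=v}M(e)\equiv k\,d_v\pmod\ell .
\end{equation}
Let $r_e$ be the order of $M(e)$. The moduli space is locally a finite quotient of the smooth space $\Def(\sC)$. The map $\Def(\sC)\to\Def(C)$ is given by $q_e=t_e^{r_e}$ on the smoothing parameters, and by the identity on the other coordinates.

Given integers $0\leq a_e<r_e$, the map $t_e\mapsto\ee(a_e/r_e)t_e$ comes from an automorphism of the rooted curve if and only if there is a $\Z/\ell$-valued function $u$ on the vertices with
\begin{equation}\label{ghost}
a_eM(e)=u(e_+)-u(e_-)\qquad\text{for all }e.
\end{equation}
These automorphisms are the \emph{ghosts}. The ghost quasireflections are those supported on one separating edge. A ghost is \emph{junior} if it vanishes on separating edges and $0<\sum a_e/r_e<1$. The locus $J^k_{g,\ell}$ consists of the curves having a junior ghost.

On an elliptic tail $T$ attached at $p$ we have $\sL|_T\cong\mathcal O(\frac k\ell p)\otimes\eta_T$, where $\eta_T$ is an $\ell$-torsion bundle. The order of $\eta_T$ is constant in families.

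\subsection{Primitive roots}
A non-zero tangent vector to a smooth curve $S$ trivializes $\omega_S$. Hence a root $L$ defines a monodromy character $\xi$, with values in $\Z/\ell$, on the space of such vectors. The character determines $L$ and takes the value $\pm k$ on a fibre. For an oriented simple closed curve $\gamma$, let $\xi(\gamma)$ be its value on the tangent lift of $\gamma$. A Dehn twist along $\beta$ changes $\xi(\gamma)$ by $\pm\langle\gamma,\beta\rangle\xi(\beta)$, and the values on the boundary of a pair of pants add up to $\pm k$ (see \cite{HJ}). The multiplicity of a node is, up to sign, the value on its vanishing cycle.

\begin{lemma}\label{components}
Let $X$ be a primitive component and $C$ an $n$-vine with $n\leq g$. Every $M$ satisfying \eqref{degree} is the multiplicity of a point of $X$ over $C$.
\end{lemma}
\begin{proof}
On a smoothing $S$ of $C$ choose a geometric symplectic basis $\alpha_i,\beta_i$ such that $\beta_1,\dots,\beta_{n-1}$ are vanishing cycles. By \eqref{degree}, it is enough to show that the mapping class group can give $\xi(\beta_1),\dots,\xi(\beta_{n-1})$ arbitrary values.

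Let $j=\gcd(k,\ell)$. Modulo $j$, the character descends to the map $H_1(S)\to\Z/j$ defined by $L^{\otimes\ell/j}\otimes\omega^{-k/j}$. This map is onto because $L$ is primitive. The symplectic group is transitive on such surjections, so we can reach the required values modulo $j$.

By twists in the last handle we arrange that $\xi(\alpha_g)=0$. For $i<n$, let $\gamma_i$ be the standard curve bounding a pair of pants with $\alpha_i$ and $\alpha_g$. Twisting along $\gamma_i$ and backwards along $\alpha_i$ changes $\xi(\beta_i)$ by $\pm k$. It changes no other value on the basis except $\xi(\beta_g)$. Since $k$ generates $j\Z/\ell\Z$, the lemma follows.
\end{proof}

\subsection{Limits along a divisor}\label{limits}
We use the classes $\lambda$, $\delta=\sum\delta_i$ and $\kappa=12\lambda-\delta$ on the stack of stable curves. The class $\kappa$ is ample, while $\lambda$ and the cotangent classes $\psi_i$ are nef. The bundle $\cQ$ with fibre $H^0(C,\omega_C^{\otimes2})$ is the logarithmic cotangent bundle, and $c_1(\cQ)=13\lambda-\delta$ (see \cite{ACG}). For $\sigma\in\Aut(C)$ we put
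$$A=A(\sigma)=\age\big(\sigma^*\,|\,H^0(C,\omega_C^{\otimes2})\big).$$

Let $W$ be a smooth variety with a generically finite rational map onto a subvariety of codimension $c$ in $\M_g$, whose general curve has no automorphisms. Let $E=\{t=0\}$ be a prime divisor of $W$. We work near a general point of $E$ and normalize orders of vanishing by $\ord t=1$.

Take the least $N$ such that the family acquires a stable model after adjoining $t^{1/N}$. The deck transformation $t^{1/N}\mapsto\ee(1/N)t^{1/N}$ acts on the limit curve $C$ by an automorphism $\sigma$ of order $N$. Each node has a \emph{weight} $w_e=\ord q_e>0$. Weights are constant on $\sigma$-orbits. If the orbit of $e$ has length $s$, then
\begin{equation}\label{weight}
\sigma^s\text{ acts by }\ee(s\,w_e)\text{ on the tensor product of the two cotangent lines at }e.
\end{equation}
We put $w^*=\sum w_e+5\sum'w_e$, where $\sum'$ runs over the nodes cutting off a subcurve of genus $1$ or $2$. This is the coefficient of $E$ in $\delta+5\delta_1+5\delta_2$.

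Let $\cN\subset\cQ$ be the kernel of the differential $\cQ\to\Omega^1_W(\log E)$; it has rank $c$. Choose a local basis $\theta_i$ of $\cQ$ with $\sigma^*\theta_i=\ee(x_i)\theta_i$ and $0\leq x_i<1$, such that $\theta_1,\dots,\theta_c$ span $\cN$. As $\Omega^1_W(\log E)$ has an invariant basis, the image of $\theta_i$ is divisible by $t^{x_i}$. Therefore, measured against a generator of $K_W$,
\begin{equation}\label{order}
\ord\bigwedge_{i>c}\theta_i\ \geq\ \sum_{i>c}x_i-1 .
\end{equation}
If $C$ is smooth and $\sigma=1$, this order is non-negative.

\section{The singular locus and the $J$-locus}

We start with the smoothness criterion \cite[Theorem 4.6]{Gal}. Let $\Aut'(C)$ be the group of automorphisms of $C$ that lift to the rooted curve. For a prime $p$, let $\Gamma_p$ be the graph obtained by contracting the edges with $p\nmid r_e$. The criterion needs an extra condition on $\eta_T$.

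\begin{prop}\label{smooth}
Let $g\geq4$. The point $[\sC,\sL,\phi]$ is smooth if and only if $\Aut'(C)$ is generated by the involutions of the elliptic tails $T$ with $\eta_T^{\otimes2}$ trivial, and no graph $\Gamma_p$ has circuits other than loops.
\end{prop}
\begin{proof}
The point is smooth if and only if the local group is generated by quasireflections. By \cite[Theorem 2]{HM}, a quasireflection is a ghost or lifts the involution of a tail $T$. In the second case it fixes the hyperplane $t_e=0$, where $e$ is the attaching node. At a general point of this hyperplane $T$ is smooth and the involution inverts $\eta_T$. So such a quasireflection exists exactly when $\eta_T^{\otimes2}$ is trivial.

All quasireflections fix the parameters of non-separating nodes. Hence every ghost in the group they generate is a product of ghost quasireflections. Smoothness thus amounts to the condition on $\Aut'(C)$, together with the ghost group being generated by quasireflections. The latter is the condition on the graphs, by \cite[Theorem 3.15]{Gal}.
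\end{proof}

\begin{rmk}
The extra condition matters when $4\mid\ell$. Take a general curve with a nodal elliptic tail. On a smoothing of the tail, with vanishing cycle $\beta$ and dual cycle $\alpha$, let $\xi(\alpha)=\ell/4$ and $\xi(\beta)=\ell/2$. The loops around the two boundary branches of the coarse space $\Mb_g$ both change $\xi(\alpha)$ to $3\ell/4$, and change no other value on a basis. So the cover has local equation $z^2=xy$, although the involution lifts and the graph condition holds. For this reason we prove the extension statement we need, Proposition \ref{away}, directly.
\end{rmk}

\begin{prop}\label{vines}
If $(\ell,k)$ is one of the seven pairs of Theorem A, then $J^k_{g,\ell}=\varnothing$. Otherwise put $n=2$ if $\ell\nmid2k$, put $n=4$ if $(\ell,k)=(12,0)$, and put $n=3$ in the remaining cases. Consider an $n$-vine with components of genera $g_1,g_2$, and if $n=2$ assume $\ell\nmid2g_1k$. Then some $M$ satisfying \eqref{degree} has a junior ghost.
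\end{prop}
\begin{proof}
Suppose there is a junior ghost, and contract the edges where it vanishes. The resulting graph has no loops and no separating edges, and it still satisfies \eqref{degree}. It has at least two edges, which excludes $\ell\leq2$. The pairs $(3,0)$, $(4,0)$, $(6,0)$ are excluded by the main theorem of \cite{CF}.

For $(4,2)$ the graph has $m=2$ or $3$ edges. By \eqref{ghost}, the order of $a_e/r_e$ in $\mathbb Q/\Z$ is that of $u(e_+)-u(e_-)$. It follows in both cases that $a_e/r_e=1/4$ on every edge. Then $M(e)=u(e_+)-u(e_-)$ is odd, so the graph is not a triangle. It has therefore two vertices, and $M=\pm(1,\dots,1)$. Now \eqref{degree} gives $\pm m\equiv2m\pmod4$, which is false.

For the second statement, orient all edges towards the first vertex and put $y_e=M(e)/\ell\in\mathbb Q/\Z$. As $\ell\mid k(2g-2)$, it is enough to check \eqref{degree} at this vertex. Condition \eqref{ghost} says that $a_ey_e$ is independent of $e$.

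If $n=2$, take $y_1=y_2=g_1k/\ell$, which has order at least $3$, and $a=(1,1)$. If $\ell\mid2k$, condition \eqref{degree} reads $\sum y_e=nk/\ell$. We use the following table, where $m\geq5$ is odd.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
k&\ell&y&a&\text{age}\\\hline
0&m\mid\ell&(\frac1m,\frac1m,\frac{m-2}m)&(1,1,\frac{m-1}2)&\frac{m+3}{2m}\\
0&8\mid\ell&(\frac18,\frac58,\frac14)&(2,2,1)&\frac34\\
0&12&(\frac1{12},\frac7{12},\frac16,\frac16)&(2,2,1,1)&\frac23\\
\ell/2&2m\mid\ell&(\frac1{2m},\frac1{2m},\frac{m-2}{2m})&(2,2,m-1)&\frac{m+3}{2m}\\
\ell/2&8\mid\ell&(\frac18,\frac18,\frac14)&(2,2,1)&\frac34\\
\ell/2&6\mid\ell&(\frac16,\frac16,\frac16)&(1,1,1)&\frac12
\end{array}$$
Every pair with $\ell\mid2k$ outside the list falls in one of these rows.
\end{proof}

\section{The automorphisms of stable curves}

Let $\sigma$ be an automorphism of a stable curve $C$ of genus $g\geq4$. A component is \emph{still} if $\sigma$ is the identity on it, and \emph{active} otherwise. It is \emph{invariant} if $\sigma$ maps it to itself, and \emph{moved} otherwise. Let $d(\sigma)$ be the sum of $d_v$ over the active components. We will use the condition
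\begin{equation}\tag{T}\label{T}
\text{no active elliptic tail meets a still component.}
\end{equation}

Put $Q_v=H^0(C_v,2K+P_v)$, of dimension $3h_v-3+n_v$. The space $H^0(\omega_C^{\otimes2})$ contains $\bigoplus Q_v$, and the quotient is the permutation representation on the nodes. So $A$ is a sum of contributions of two kinds:
\begin{itemize}
\item an orbit of $s$ nodes contributes $(s-1)/2$;
\item an orbit of $s$ components contributes $\frac{s-1}2\dim Q_v+\age(\sigma^s|Q_v)$.
\end{itemize}

\begin{lemma}\label{trace}
If $\tau\neq1$ is an automorphism of $C_v$ preserving $P_v$ and fixing $f_v$ of its points, then $\age(\tau|Q_v)\geq(d_v+f_v-2)/5$.
\end{lemma}
\begin{proof}
We compute the trace by the holomorphic Lefschetz formula. A fixed point with rotation $\zeta$ contributes $\zeta/(1-\zeta)$ if it is in $P_v$, and $\zeta^2/(1-\zeta)$ otherwise. The real part is $-1/2$ in the first case and at most $1/2$ in the second. There are at most $2h_v+2$ fixed points, so the trace has real part at most $h_v+1-f_v$. The eigenvalues $\ee(x_i)$ therefore satisfy $\sum(1-\cos2\pi x_i)\geq d_v+f_v-2$. Finally $1-\cos2\pi x\leq5x$ for $x\geq0$.
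\end{proof}

\begin{lemma}\label{support}
If \eqref{T} holds, then $d(\sigma)\leq10A$.
\end{lemma}
\begin{proof}
We distribute $A$ among the components. The contribution of an orbit of components is shared equally. A moved node accounts for at least $1/4$, and we give $1/8$ to each of its branches.

A moved component receives at least $\frac14\dim Q_v$. This is at least $d_v/8$ unless $(h_v,n_v)=(0,3)$. In that case $d_v=1$ and the component carries a moved node, since otherwise $g=2$. So it receives $d_v/8$ again.

Let $v$ be active and invariant, and not an elliptic tail. We claim that it receives at least $(d_v+f_v)/10$. Lemma \ref{trace} gives this when $d_v+f_v\geq4$, so suppose $d_v+f_v\leq3$. If $v$ carries a branch of a moved node, it carries two. It then receives $1/4$, and a further $1/5$ if $d_v+f_v=3$. If it carries none, its non-fixed branches form $i$ self-nodes, and $d_v+f_v=2(h_v+i+f_v-1)$. As $f_v\geq1$, stability forces $h_v+i=f_v=1$. So $v$ is an elliptic tail, which we excluded.

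By \eqref{T}, each active invariant elliptic tail is attached at a fixed branch of a component $v$ as in the claim. Its degree is $1$, and it is paid for by the term $f_v$.
\end{proof}

\begin{lemma}\label{gap}
Let $g\geq9$ and $\sigma\neq1$. Suppose given positive invariant weights satisfying \eqref{weight}, with $w^*<1$. Then \eqref{T} holds, and
$$\sum_ew_e+\tfrac{12}{17}A\geq1 .$$
\end{lemma}
\begin{proof}
A node joining an active elliptic tail to a still component has weight at least $1/6$, which would give $w^*\geq1$. So \eqref{T} holds. If all components are active, Lemma \ref{support} gives $A\geq8/5$ and we are done.

Otherwise choose a node $e$ joining a still component to an active one $v$, and let $p\in C_v$ be its branch. Then $\sigma$ acts on $C_v$ with some order $\nu\geq2$. It acts on the cotangent line at $p$ by $\ee(w)$, where $w=w_e$ has denominator $\nu$. Write $h=h_v$. For $h\geq1$ we have
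\begin{equation}\label{branches}
Q_v/H^0(2K+p)\cong\bigoplus_{x\in P_v,\ x\neq p}T_x^*C_v ,
\end{equation}
and an orbit of $s$ branches contributes at least $(s-1)/2$ to the age of this quotient.

\emph{Step 1. If $n_v\geq2$, then either the nodes other than $e$ have total weight at least $1/\lcm(2,\nu)$, or the components other than $v$ contribute at least $1/3$ to $A$.}

Take another node $e'$ on $v$, with orbit of length $s$. If both of its branches lie on $v$, the first alternative follows from \eqref{weight}. Otherwise it has a branch $y$ on some $v'\neq v$, and $\sigma^s$ fixes $y$. The first alternative follows again if the rotation at $y$ is $\pm1$.

So assume that this rotation has order at least $3$, and let $\tau$ be the first power of $\sigma$ preserving $v'$. We show that $\age(\tau|Q_{v'})\geq1/3$. For $h_{v'}\geq2$ we have $d_{v'}+f_{v'}\geq4$ and use Lemma \ref{trace}. For $h_{v'}=1$ we use the eigenvector $dz^2$. For $h_{v'}=0$, the map $\tau$ has order $\nu'\geq3$, fixes $y$ and has a free orbit of branches, so $d_{v'}+f_{v'}\geq\nu'$. Lemma \ref{trace} concludes if $\nu'\geq4$. If $\nu'=3$, it shows that the age is a positive multiple of $1/3$.

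\emph{Step 2: $h=0$.} There is a free orbit of $\nu$ branches. They belong to $\nu$ distinct nodes. Otherwise $\sigma^{\nu/2}$ would exchange the branches of a node, with square the identity on $C_v$, and \eqref{weight} would give $w^*\geq1$. Hence $A\geq(\nu-1)/2$. Together with $w\geq1/\nu$, this suffices for $\nu\geq3$. For $\nu=2$ the first alternative of Step 1 contradicts $w^*<1$. So $A\geq5/6$, which suffices.

\emph{Step 3: $h=1$.} By \eqref{T} we have $n_v\geq2$. The form $dz^2$ has eigenvalue $\ee(2w)$. An orbit of $s$ branches in \eqref{branches} contributes $(s-1)/2$ plus the fractional part of $sw$, and $s\geq2$ if $\nu=6$. Thus
$$\age(\sigma|Q_v)\geq\tfrac12,\ 1,\ \tfrac34,\ \tfrac76\qquad\text{for}\qquad\nu=2,\ 3,\ 4,\ 6 .$$
The case $\nu=3$ is already settled. For $\nu=2,4,6$, the quantity $w+\frac{12}{17}\age(\sigma|Q_v)$ falls short of $1$ by at most $\frac5{34},\frac{15}{68},\frac1{102}$ respectively. Step 1 adds at least $\frac4{17},\frac4{17},\frac16$.

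\emph{Step 4: $h\geq3$.} Let $z$ be a coordinate at $p$. Let $I$ be the set of exponents $a$ such that some element of $H^0(2K+p)$ has leading term $z^a(dz/z)^2$. The eigenvalues on this space are the $\ee(aw)$ with $a\in I$. By Riemann--Roch,
$$\#I=3h-2,\qquad\{1,\dots,2h-2\}\subset I\subset\{1,\dots,4h-2\}.$$
If $\nu=2$, then $A\geq1$. If $3\leq\nu\leq2h-1$, then $A\geq(\nu-1)/2$. Both bounds suffice.

If $\nu\geq2h$, each class modulo $\nu$ occurs at most twice in $I$, and the zero class at most once. Hence $\nu A\geq0+1+1+2+2+\dots=\lfloor(3h-2)^2/4\rfloor$. We need $1+\frac{12}{17}\nu A\geq\nu$. By Wiman's bound $\nu\leq4h+2$, this holds for $h\geq4$. It also holds for $h=3$ and $\nu\leq9$. For $h=3$ and $10\leq\nu\leq14$ the seven classes are distinct, and $\nu A\geq21$ suffices.

\emph{Step 5: $h=2$.} Define $I$ as before, and consider the action on the base $\mathbb P^1$ of the hyperelliptic map. If $p$ is not a Weierstrass point, then $I=\{1,2,3,4\}$. The action on $\mathbb P^1$ has order $\nu$ and permutes six points, so $\nu\leq6$. We get $A\geq1$ for $\nu\leq3$, and $A\geq3/2$ otherwise.

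If $p$ is a Weierstrass point, then $I=\{1,2,4,6\}$. The rotation $\ee(2w)$ of $\mathbb P^1$ permutes the five other branch points, so its order is $1$, $2$, $4$ or $5$. In the last three cases $(w,A)$ is bounded below by $(\frac14,\frac54)$, $(\frac18,\frac32)$, $(\frac1{10},\frac{13}{10})$ respectively, and each suffices. In the first case $w=1/2$, and $w^*<1$ forces $n_v\geq2$. Then \eqref{branches} gives $A\geq1$.
\end{proof}

The last estimate is used only in Proposition \ref{away}. Its proof follows the case analysis of \cite{HM,Lud,CF,Gal}.

\begin{lemma}\label{almost}
If $\sigma$ has order $N$ and satisfies \eqref{T}, then $A\geq1-1/N$.
\end{lemma}
\begin{proof}
Assume $\sigma\neq1$ and $A<1$. Then at most two nodes are moved, so orbits of branches have length $1$, $2$ or $4$.

A moved component $v$ has $\dim Q_v\leq1$. It carries a moved node, since otherwise $C=v\cup\sigma v$ and $g\leq3$. Hence $\dim Q_v=0$. The orbit of $v$ has at least six branches, so a fixed node joins $v$ to $\sigma v$, and $\sigma^2v=v$. As $g>2$, there is no self-node on $v$. So $\sigma^2$ fixes the three branches and is the identity on $v$.

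Let $v$ be invariant, with $\sigma$ of order $\nu\geq3$ on it. By \cite[p.~28]{HM}, an automorphism of order at least $3$ of a smooth curve of genus at least $2$ has age at least $1$ on $H^0(2K)$. So $h_v\leq1$. If $h_v=0$, or if $\sigma$ is a translation, there is a free orbit of branches. Then $\nu=4$, two nodes are moved and $d_v+f_v\geq4$. The age on $Q_v$ is a multiple of $1/4$, so Lemma \ref{trace} gives $A\geq1$, a contradiction.

Thus $h_v=1$ and $\sigma^*dz=\zeta\,dz$, with $\zeta$ of order $\nu\in\{3,4,6\}$. The eigenvalue $\zeta^2$ contributes at least $1/3$, and $1/2$ if $\nu=4$. If $n_v\geq2$, then $Q_v$ has a further eigenvalue: $\zeta$ if $\nu=3$, $-\zeta$ if $\nu=6$, and one of $\pm\zeta$ if $\nu=4$. This forces $\nu=4$ and $A\geq3/4$. There is then no room for a second such component, so $N=4$ and we are done.

We are left with the case where $\sigma^2$ is the identity outside the invariant elliptic tails. Replace $\sigma$ by the identity on these tails. By \eqref{T} we obtain a non-trivial involution. Its age is positive by Lemma \ref{support}, hence at least $1/2$. So either $N=2$, or exactly one tail has $\nu\in\{3,6\}$, in which case $N=6$ and $A\geq5/6$.
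\end{proof}

\section{Subvarieties of small codimension}

We call a class pseudoeffective if it is a numerical limit of effective cycles. This property is preserved by intersection with nef divisors and by proper pushforward.

\subsection{A slope inequality}
For odd $G$, let $D_G\subset\Mb_G$ be the closure of the locus of curves with a pencil of degree $(G+1)/2$. By \cite{HM}, its class is a positive multiple of
\begin{equation}\label{hurwitz}
\kappa-\frac{6(G-1)}{G+1}\lambda-\sum_{i\geq1}\Big(\frac{6i(G-i)}{G+1}-1\Big)\delta_i .
\end{equation}
We move a curve off this divisor by creating nodes, a device used for syzygies by Aprodu \cite{Apr}.

\begin{lemma}\label{glue}
Let $C$ be a general curve in a subvariety $Z\subset\M_g$ of codimension $c<g-2$. Let $j\geq c$ be such that $G=g+j$ is odd. Then the curve $C'$ obtained from $C$ by identifying $j$ general pairs of points is not in $D_G$.
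\end{lemma}
\begin{proof}
Consider a base point free pencil on $C$, with line bundle $H$ of degree $b\leq G$ and ramification divisor $R\in|K+2H|$. It follows a first order deformation of $C$ exactly when this deformation is killed by $H^1(T_C)\to H^1(2H)$, that is, when it is orthogonal to $H^0(2K-R)$. Stratify the scheme of pencils over $Z$ by smooth varieties. By generic smoothness, every such pencil on $C$ follows all directions tangent to $Z$. So $H^0(2K-R)$ lies in the conormal space of $Z$, which has dimension $c$.

Let $Y$ be an irreducible locally closed set of such pencils on $C$, along which $\varepsilon=h^0(2K-R)$ is constant. The tangent space to the scheme of pencils has dimension $h^0(2H)-3$, so
\begin{equation}\label{tangent}
\dim Y\leq2b-g-2+\varepsilon .
\end{equation}
Only finitely many pencils have a given $R$. Indeed, $H$ is determined up to $2$-torsion, and the Wronski map is finite, being a linear projection of a Grassmannian without base points. Hence a non-zero quadratic differential vanishes on the ramification divisor of only finitely many pencils. Therefore
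\begin{equation}\label{conormal}
\dim Y+\varepsilon\leq c\qquad\text{if }\varepsilon\geq1 .
\end{equation}

Suppose $C'\in D_G$. By properness of the compactified Jacobian \cite{AK}, the curve $C'$ has a torsion free sheaf of rank one with $h^0\geq2$ and $\chi=(G+1)/2+1-G$. The subsheaf generated by two independent sections is the direct image of a line bundle on a partial normalization, with $i\leq j$ nodes remaining. Comparing Euler characteristics, we obtain a base point free pencil on $C$ of degree $b\leq(G+1)/2-j+i$ which identifies $i$ of the pairs.

A pencil identifies only an $i$-dimensional family of $i$-tuples of pairs. As the pairs are general, some $Y$ with this bound on $b$ has $\dim Y\geq i$. Since $2b-g-2\leq2i-j-1$, inequality \eqref{tangent} gives $\varepsilon\geq j+1-i\geq1$. Then \eqref{conormal} gives $c\geq j+1$, a contradiction.
\end{proof}

\begin{prop}\label{slope}
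Let $g\geq17c+35$. Consider a family of stable curves over a projective variety $B$, whose image in $\Mb_g$ meets $\M_g$ and has codimension at most $c$. Then the class
$$\kappa-\frac{6(g-1)}{g+c+2}\lambda-3(\delta_1+\delta_2)$$
is pseudoeffective on $B$.
\end{prop}
\begin{proof}
Choose $j\in\{c,c+1\}$ with $G=g+j$ odd. Let $B_i$ be the pullback to $B$ of the stack of $i$-pointed stable curves; it is an irreducible projective variety. On $B_i$ put $\kappa=12\lambda-\delta+\sum\psi_a$, and let $\epsilon_h$ be the class of the divisor of curves with an unmarked tail of genus $h$.

Under the map from $B_{2j}$ which glues the points in pairs, $\kappa$ and $\lambda$ pull back to $\kappa$ and $\lambda$. For $h=1,2$, the class $\delta_h$ pulls back to $\epsilon_h$ plus an effective divisor. The terms in brackets in \eqref{hurwitz} are at least $4$. So, by Lemma \ref{glue}, the class
$$\kappa-\frac{6(G-1)}{G+1}\lambda-4(\epsilon_1+\epsilon_2)$$
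is effective on $B_{2j}$.

Let $\pi\colon B_{i+1}\to B_i$ forget the last point, and put $m=2g-2+i$ and $\psi=\psi_{i+1}$. From $\kappa=\pi^*\kappa+\psi$ and $\pi_*\psi^2=\kappa$ we get the first two of the formulas
$$\pi_*(\psi\kappa)=(m+1)\kappa,\qquad\pi_*(\psi\lambda)=m\lambda,\qquad\pi_*(\psi\epsilon_h)=(m-2h+1)\epsilon_h .$$
The coefficient in the third is the degree of $\psi$ on the complement of the tail. We apply this operation $2j$ times, dividing by $m$ each time. The products telescope. Putting $\rho_a=(2g-a)/(2G-a)$ and multiplying by $\rho_2$, we find that
$$\kappa-\frac{6(g-1)}{G+1}\lambda-4\rho_2\rho_3\,\delta_1-4\rho_2\rho_3\rho_4\rho_5\,\delta_2$$
is pseudoeffective on $B$. Each of these $\rho_a$ is at least $17/18$, and $4(17/18)^4>3$. Since $\lambda$ is nef and $G+1\leq g+c+2$, the proposition follows.
\end{proof}

\subsection{The canonical class of a subvariety}
We now compare the canonical class of a subvariety with $13\lambda-2\delta$. For rational curves through a general point of $\M_g$, a related comparison is made by Sernesi \cite{Ser}. Here we must also bound the conormal sheaf.

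\begin{proof}[Proof of Theorem C]
Let $Z\subset\Sym^s\M_g$ be a subvariety, which we may assume to have codimension exactly $c$. Since $c<g-2$, a general point of $Z$ is a disjoint union of $s$ curves with trivial automorphism group. Let $W$ be a desingularization of the closure of $Z$ in $\Sym^s\Mb_g$. Choose a normal finite cover $B\to W$ carrying the corresponding $s$ families of stable curves $\mathcal C_1,\dots,\mathcal C_s$.

We write $\cQ,\kappa,\lambda,\delta_i$ for the sums over these families. We regard classes on $B$ as classes on $W$, by pushing forward and dividing by the degree. Section \ref{limits} applies to the disjoint union of the families, with $w^*$ summed over them. Let $\cN\subset\cQ$ be the saturated subsheaf which is generically the conormal bundle of $Z$. Then
\begin{equation}\label{KW}
K_W=c_1(\cQ)-c_1(\cN)+\sum_E\alpha_EE ,
\end{equation}
where $\alpha_E$ is the order appearing in \eqref{order}.

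\emph{Step 1: the conormal sheaf.} Let $\theta_1,\dots,\theta_c$ be a local basis of $\cN$. For suitable indices $i_1,\dots,i_c$, the determinant $\det(\theta_a(z_b))$ is not identically zero on $\mathcal C_{i_1}\times_B\dots\times_B\mathcal C_{i_c}$. It defines an effective divisor of class $2\sum\omega_b-c_1(\cN)$, where $\omega_b$ is the relative dualizing class of the $b$th factor.

Remove the components lying over divisors of $B$, intersect with the nef classes $\omega_1,\dots,\omega_c$, push forward, and divide by $(2g-2)^c$. The term $2\omega_b$ gives $\kappa(\mathcal C_{i_b})/(g-1)$. Hence
\begin{equation}\label{N}
\frac c{g-1}\kappa-c_1(\cN)-\sum_E\beta_EE\quad\text{is pseudoeffective.}
\end{equation}
Here $\beta_E\geq0$ is the mean order of the determinant along the components over $E$. In this mean, a component $C_{v_1}\times\dots\times C_{v_c}$ of the limit has mass $\prod_b\frac{d_{v_b}}{2g-2}$. For $c=0$ we take $\beta_E=0$.

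\emph{Step 2: for every $E$ we have $\alpha_E+\beta_E\geq-w^*$.} By \eqref{order} we may assume $w^*<1$. If $\sigma=1$, the weights are integers, so the limit is smooth and $\alpha_E\geq0$. If $\sigma$ moves one of the $s$ connected components, then $A\geq(3g-3)/2$, and $\alpha_E\geq A-c-1\geq0$.

In the remaining case take the eigenbasis $\theta_i$ of Section \ref{limits}. Near a general point of a still component there is an invariant fibre coordinate, so $\theta_i$ is divisible by $t^{x_i}$ there. Expand the determinant along $C_{v_1}\times\dots\times C_{v_c}$. Its order is at least $\sum_{i\leq c}x_i$ minus the number of $b$ such that $v_b$ is active. The mean of this number is at most $c\,d(\sigma)/(2g-2)\leq d(\sigma)/34$. Now apply Lemmas \ref{support} and \ref{gap} to the connected components on which $\sigma\neq1$. We obtain
$$\alpha_E+\beta_E\ \geq\ A-1-\frac{d(\sigma)}{34}\ \geq\ \frac{12}{17}A-1\ \geq\ -w^* .$$

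\emph{Step 3.} We have $c_1(\cQ)-\delta=2\kappa-11\lambda$. By \eqref{KW}, \eqref{N} and Step 2, the class
$$K_W-\Big(2-\frac c{g-1}\Big)\kappa+11\lambda+5(\delta_1+\delta_2)$$
is pseudoeffective. Proposition \ref{slope} applies to each $\mathcal C_i$. We add its class with the coefficient $\frac{11(g+c+2)}{6(g-1)}$, which exceeds $5/3$. It follows that
$$K_W-\frac{g-17c-34}{6(g-1)}\,\kappa$$
is pseudoeffective. As $\kappa$ is big on $W$, so is $K_W$.
\end{proof}

\section{Pluricanonical forms over the $J$-locus}

\subsection{Strata outside the base locus}
We use the following case of \cite[Theorem A]{BBP}.

\begin{teo}[Boucksom, Broustet, Pacienza]\label{bbp}
If $X$ is a projective klt variety and $K_X$ is big, every irreducible component of the stable base locus of $K_X$ is uniruled.
\end{teo}

Recall also that $\M_g$ is of general type for $g\geq24$, by \cite{HM,EH}. The next statement contains Theorem B.

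\begin{teo}\label{strata}
Let $V\subset\Mb_g$ be a stratum of curves with $n\geq1$ nodes, of one of the following types:
\begin{enumerate}[label=\alph*.]
\item all components have geometric genus at least $17n+18$;
\item the curves are $n$-vines with $n\leq4$, the two genera are distinct and at least $24$, and $g\geq17n+18$.
\end{enumerate}
Then no uniruled subvariety of $\Mb_g$ contains $V$, and the conclusions of Theorem B hold for $V$.
\end{teo}
\begin{proof}
Let $Z\supset V$ be a uniruled subvariety. Its general point lies in a stratum $V'$ of curves with $n'\leq n$ nodes. Let $c$ be the codimension of $Z$ in $\overline{V'}$. Either $Z=\overline V$ and $c=0$, or $c\leq n-1-n'$.

Normalization gives a map $V'\to\prod_h\Sym^{s_h}\M_h$ with equidimensional fibres. The image of $Z$ in each factor has codimension at most $c$, and we claim that it is of general type. In case (a) this follows from Theorem C, because $h\geq17n+18\geq17c+35$. In case (b), either $Z=\overline V$ and the images are $\M_{g_1}$ and $\M_{g_2}$, or the curves of $V'$ are irreducible. Then their geometric genus is $g-n'\geq17c+35$, and Theorem C applies again.

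So the normalization is constant along a rational curve through a very general point of $Z$. For dimension reasons this normalization has no automorphisms. The divisor of branches determines the nodal curve up to finitely many choices. Hence it moves in a non-constant rational family on some component $C_v$, and $C_v$ has gonality at most $2n$. Such curves have codimension at least $h+2-4n$ in $\M_h$. This exceeds $c$, as $h\geq5n$ in both cases, and we have a contradiction.

Now let $X\to\Mb_g$ be a finite cover with quotient singularities. Then $X$ is klt. It is of general type, so $K_X$ is big. By Theorem \ref{bbp}, the image in $\Mb_g$ of the stable base locus has uniruled components, so it does not contain $V$. Thus, if $x$ lies over a general point of $V$, a global section of some $mK_X$ generates this sheaf at $x$. If $x$ is non-canonical, such a generator has a pole on every desingularization, by the definition of canonical singularities.
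\end{proof}

\subsection{Extension away from the $J$-locus}
Let $\varpi$ be an $m$-canonical form on the smooth locus of a component $X$ of $\Rb^k_{g,\ell}$. Its pullback to $\Def(\sC)$ is regular. So $\varpi$ is a section of $(\det\cQ)^{\otimes m}$ on the stack of rooted curves, and its local equation $F$ is divisible by $t_e^m$ for every node. If $e$ is separating, the same argument applies to the quotient of $\Def(\sC)$ by the ghosts supported on $e$. In that case $F$ is divisible by $q_e^m$.

\begin{prop}\label{away}
Let $g\geq6$. Let $E$ be a prime divisor on a desingularization of $X$, whose general point does not map to $J^k_{g,\ell}$. Then $\varpi$ has no pole along $E$.
\end{prop}
\begin{proof}
We use Section \ref{limits} with $c=0$. By \eqref{order}, it is enough to show that $\frac1m\ord F+A\geq1$. If the limit $C$ is smooth, then either $\sigma=1$ and there is no pole, or $A\geq1$ by Lemma \ref{support}.

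Suppose $C$ is singular. We claim that $\ord F\geq m/N$. This is clear if there is a separating node, because $w_e\geq1/N$. Otherwise, the monodromy of the $t_e$ around $t^{1/N}=0$ is a ghost, with $a_e\equiv Nw_e\pmod{r_e}$. It is not junior and the weights are positive, so $\sum Nw_e/r_e\geq1$. This proves the claim, and Lemma \ref{almost} concludes if \eqref{T} holds.

It remains to treat an elliptic tail $T$ on which $\sigma$ has order $\nu\geq2$, attached to a still component at a node $e$. Then $w_e\geq1/\nu$. Note that $\sigma$ lifts to the rooted curve.

If $T$ is nodal, then $\nu=2$ and $\sigma$ exchanges the branches of the self-node $e'$. So $r_{e'}\leq2$, and $w_{e'}\geq1$ by \eqref{weight}. Hence $\ord F\geq m/2+m/2$. If $\nu=3$, the eigenvalue $\ee(2w_e)$ of $dz^2$ gives $w_e+A\geq1$.

If $T$ is smooth and $\nu$ is even, then $\eta_T$ is $\sigma$-invariant. So it has order $o\leq2$, and $o=1$ if $\nu=6$. Let $q_e^\mu$ be the exact power of $q_e$ dividing $F$. Through a general point of the boundary divisor $t_e=0$, take a complete curve inside it which lies over a pencil of plane cubics attached to a fixed curve. On the pencil $\lambda=1$, $\delta_0=12$ and $\delta_1=-1$, so $\cQ$ has degree $2$. The leading coefficient of $F$ therefore has degree $2m+\mu$ per sheet. It vanishes to order at least $m/o$ at each of the twelve nodal cubics, whose nodes have stabilizers of order at most $o$. Hence $\mu\geq(12/o-2)m\geq\nu m$, and $\ord F\geq m$.
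\end{proof}

\begin{proof}[Proof of Theorem A]
Condition (iii) implies (ii) by Proposition \ref{vines}, and (ii) implies (i) by Proposition \ref{away}.

Suppose (iii) fails, and let $n\in\{2,3,4\}$ be as in Proposition \ref{vines}. The bounds $52$, $69$ and $86$ are the values of $17n+18$. Take $g_1=24$, unless $n=2$ and $\ell\mid48k$, in which case take $g_1=25$. Put $g_2=g-n+1-g_1$, so that $g_2>g_1$. Let $C$ be a general $n$-vine with these genera.

By Proposition \ref{vines} and Lemma \ref{components}, some point $x\in X$ over $C$ has a junior ghost. The curve $C$ has no automorphisms and no separating nodes, so the local group consists of ghosts and contains no quasireflection. By the age criterion \cite{Reid}, the point $x$ is non-canonical. By Theorem \ref{strata}, condition (i) fails.
\end{proof}

We end by showing that the hypotheses on the genera cannot be dropped.

\begin{rmk}\label{small}
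Theorem A is false for $(g,\ell,k)=(4,3,1)$. The space is irreducible \cite{Jar}, and its $J$-locus is non-empty by Proposition \ref{vines} with $g_1=1$. On a general pencil of curves of bidegree $(3,3)$ we have $\lambda=4$ and $\delta=\delta_0=34$, so $F$ has degree $18m$ per sheet. At each nodal fibre, one third of the sheets have $r_e=1$ and the others have $r_e=3$. So $F$ has at least $34(\frac13+\frac29)m>18m$ zeros per sheet. Hence there is no non-zero pluricanonical form, and (i) holds trivially.
\end{rmk}

\begin{rmk}
Theorem B is false without a bound on the genera of the components, however large $g$ is. Take $(\ell,k)=(3,1)$ and a general $2$-vine with $g_1=1$ and $M=(1,1)$. This is a non-canonical singularity of type $\frac13(1,1)$. Let $q_1^aq_2^b$, with $a,b\in\frac13\Z$, be a monomial of lowest degree in $F$. Move the elliptic component in a pencil of cubics, attached at two base points. The coefficient of this monomial has degree $3m+a+b$ per sheet, and it has at least $12\cdot m/3$ zeros. So $a+b\geq m$. The order of $\varpi$ along the exceptional divisor is $a+b-m$, so every form extends over this point.
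\end{rmk}

\begin{thebibliography}{99}

\bibitem{AK} A.~Altman and S.~Kleiman. Compactifying the Picard scheme. \emph{Adv. Math.}, 35:50--112, 1980.

\bibitem{Apr} M.~Aprodu. Remarks on syzygies of $d$-gonal curves. \emph{Math. Res. Lett.}, 12:387--400, 2005.

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths. \emph{Geometry of algebraic curves, Volume II}. Springer, 2011.

\bibitem{BBP} S.~Boucksom, A.~Broustet and G.~Pacienza. Uniruledness of stable base loci of adjoint linear systems via Mori theory. \emph{Math. Z.}, 275:499--507, 2013. arXiv:0902.1142.

\bibitem{Chi} A.~Chiodo. Stable twisted curves and their $r$-spin structures. \emph{Ann. Inst. Fourier}, 58:1635--1689, 2008.

\bibitem{CF} A.~Chiodo and G.~Farkas. Singularities of the moduli space of level curves. \emph{J. Eur. Math. Soc.}, 19:603--658, 2017. arXiv:1205.0201.

\bibitem{Cov} \emph{The covering genus of the moduli space of curves}. Preprint, arXiv:2612.11623, 2026.

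\bibitem{EH} D.~Eisenbud and J.~Harris. The Kodaira dimension of the moduli space of curves of genus $\geq23$. \emph{Invent. Math.}, 90:359--387, 1987.

\bibitem{FL} G.~Farkas and K.~Ludwig. The Kodaira dimension of the moduli space of Prym varieties. \emph{J. Eur. Math. Soc.}, 12:755--795, 2010.

\bibitem{Gal} M.~Galeotti. Singularities of moduli of curves with a universal root. arXiv:1504.00568.

\bibitem{Gal2} M.~Galeotti. Moduli of $G$-covers of curves: geometry and singularities. arXiv:1905.02889.

\bibitem{HM} J.~Harris and D.~Mumford. On the Kodaira dimension of the moduli space of curves. \emph{Invent. Math.}, 67:23--88, 1982.

\bibitem{HJ} S.~Humphries and D.~Johnson. A generalization of winding number functions on surfaces. \emph{Proc. London Math. Soc.}, 58:366--386, 1989.

\bibitem{Jar} T.~Jarvis. Geometry of the moduli of higher spin curves. \emph{Internat. J. Math.}, 11:637--663, 2000.

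\bibitem{Lud} K.~Ludwig. On the geometry of the moduli space of spin curves. \emph{J. Algebraic Geom.}, 19:133--171, 2010.

\bibitem{Reid} M.~Reid. Canonical $3$-folds. In \emph{Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers}, pages 273--310. Sijthoff \& Noordhoff, 1980.

\bibitem{Ser} E.~Sernesi. General curves on algebraic surfaces. arXiv:math/0702865.

\bibitem{Tak} S.~Takayama. On the uniruledness of stable base loci. \emph{J. Differential Geom.}, 78:521--541, 2008.

\bibitem{Wei} R.~Weissauer. Untervariet\"aten der Siegelschen Modulmannigfaltigkeiten von allgemeinem Typ. \emph{Math. Ann.}, 275:207--220, 1986.

\end{thebibliography}

\end{document}
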